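\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\Top}{\mathrm{Top}}

\begin{document}

\title{Homotopical non-rigidity of real toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge 10$ there are arbitrarily large finite families of real toric manifolds which are homotopy equivalent but pairwise non-homeomorphic. This answers in the negative both the smooth and the topological form of the homotopical rigidity problem posed by Masuda. We also construct generalized real Bott manifolds of every height $\ge 15$ which are homeomorphic but not diffeomorphic.
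\end{abstract}

\maketitle

\section{Introduction}

By a real toric manifold we mean the real locus of a smooth complete toric variety. We call it projective when the variety is projective, and in that case it is a small cover in the sense of \cite{DJ}. A \emph{generalized real Bott manifold of height $h$} is obtained from a point by projectivizing a sum of real line bundles $h$ times in succession. It is a projective real toric manifold.

Kamishima and Masuda \cite{KM} proved that the mod $2$ cohomology ring determines a generalized real Bott manifold up to diffeomorphism when all the fibers are circles. Masuda \cite{Ma} classified the manifolds of height $2$ and found that, from dimension $25$ on, this ring need not determine them. His examples are distinguished by their homotopy types. In fact he showed that homotopy equivalence implies diffeomorphism in height $2$, and he raised the following problem. It is also recorded, for small covers, in the survey \cite{CMS}.

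\medskip
\noindent
{\bf Homotopical rigidity problem for real toric manifolds.}
Must homotopy equivalent real toric manifolds be diffeomorphic, or at least homeomorphic?

\medskip
Fu, Gong, Ivanov and Li \cite{FGIL} recently disproved cohomological rigidity for complex toric manifolds. Their examples, like Masuda's, are projective bundles which are not homotopy equivalent.

In this paper we show that the answer to the problem is no in both forms. For any $n\ge 10$ and any $k$, we construct a projective real toric manifold $B$ of dimension $n-4$ and line bundles $L_1,\dots,L_k$ over it such that
\[
B\times\R P^4,\quad P(4L_1\oplus\1),\quad\dots,\quad P(4L_k\oplus\1)
\]
are homotopy equivalent and pairwise non-homeomorphic (Theorem~\ref{mainA}). In particular, cohomological rigidity fails with all coefficients in every dimension $\ge 10$. The examples come from elements of order $2$ in $H^4(B;\Z)$ which are highly divisible. That real toric manifolds can have large torsion is due to Choi and Park \cite{CP} and, at the prime $2$, to Cai and Choi \cite{CC}. The cochain complex in Lemma~\ref{twisted} is modelled on the one in \cite{CC}.

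We also show that Masuda's rigidity theorem for height $2$ does not extend to all heights, even if homotopy equivalence is replaced by homeomorphism. In every height $\ge 15$ there are generalized real Bott manifolds which are homeomorphic but not diffeomorphic (Theorem~\ref{mainB}). We do not claim that the bounds $10$ and $15$ are best possible.

\section{Characteristic class condition}

Homology and cohomology have $\Z/2$ coefficients unless others are shown. We write $\beta$ for the Bockstein homomorphism into integral cohomology, so that $2\beta=0$ and $\beta Sq^1=0$. The real line bundle with first Stiefel--Whitney class $x$ is denoted by $L_x$, and the trivial one by $\1$. If $\eta$ is the tautological line bundle over the projectivization $P(E)$ of $E\to X$, then
\begin{equation}\label{tangent}
\tau P(E)\oplus\1\cong \tau X\oplus(\eta\otimes E)
\end{equation}
by \cite[Lemma 3.1]{Ma}. Here and below, obvious pullbacks are suppressed.

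We use the following standard facts about a projective real toric manifold $X$ (see \cite{DJ}, \cite{CLS}). Each primitive ray generator $v_i$ of the fan gives an invariant divisor $D_i$, with dual class $x_i\in H^1(X)$. These classes generate $H^*(X)$ and satisfy $\sum_i\epsilon(v_i)x_i=0$ for every integral linear form $\epsilon$. The bundle $\tau X$ is stably isomorphic to $\bigoplus_i L_{x_i}$. The invariant curves are circles, and they span $H_1(X)$. The class of projective real toric manifolds is closed under products, under projectivization of sums of line bundles, and under blowing up an intersection of invariant divisors.

For a stable vector bundle $\xi$ with $w_1=w_2=0$, let $p(\xi)\in H^4(\,\cdot\,;\Z)$ be the class given by the generator $p_1/2$ of $H^4(B\mathrm{Spin};\Z)$. It is additive and it reduces to $w_4(\xi)$ modulo $2$. We say that a stable bundle is \emph{topologically trivial} if its classifying map becomes null-homotopic in $B\Top$. For a homeomorphism $f\colon M\to M'$ of smooth manifolds, $f^*\tau M'-\tau M$ is topologically trivial \cite{Mi}. The next lemma is well known.

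\begin{lemm}\label{p}
We have $p(4L_x)=\beta(x^3)$. If $\xi$ is topologically trivial, then $p(\xi)=0$.
\end{lemm}

\begin{proof}
Reduction modulo $2$ is injective on $H^4(\R P^\infty;\Z)$, and both sides of the first formula reduce to $x^4$. A topologically trivial bundle is pulled back from the universal one over $\Top/O$, for which $w_4=0$. The space $\Top/O$ is $2$-connected, has finite homotopy groups, and has $\pi_3=\Z/2$ \cite[Essay V]{KS}. Hence $H^4(\Top/O;\Z)=\Z/2$, and reduction modulo $2$ is injective there too.
\end{proof}

\begin{lemm}\label{fht}
There is a positive even integer $m$ with the following property. Let $W$ be a smooth manifold, not necessarily compact, whose cohomology with any constant coefficients vanishes in degrees $\ge5$. If $x\in H^1(W)$ and $\beta(x^3)$ is divisible by $m$, then $P(4L_x\oplus\1)\to W$ is fiber homotopy trivial.
\end{lemm}

\begin{proof}
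Let $F$ be the monoid of self homotopy equivalences of $\R P^4$. By obstruction theory, $\pi_3(F)$ is filtered by subquotients of the finitely generated groups $H^j(\R P^4;\pi_{j+3}(\R P^4))$, taken with local coefficients. The coefficients are finite unless $j=1$ or $4$. The group for $j=1$ is finite by transfer to $S^4$. The group for $j=4$ is finite because $\pi_1(\R P^4)$ acts trivially on $\pi_7(S^4)\otimes\Q$ and $H^4(\R P^4;\Q)=0$. So $\pi_3(F)$ is finite, and we set $m=2|\pi_3(F)|$.

Write $\beta(x^3)=mv$. By the assumption on $W$, there is a map $\varphi\colon W\to S^4$ pulling the generator $\iota$ back to $v$. The space $B\mathrm{Spin}(5)$ is $3$-connected and $p$ identifies its fourth homotopy group with $\Z$. Let $\zeta$ be the bundle of rank $5$ over $S^4$ with $p(\zeta)=m\iota$. The spin bundles $\varphi^*\zeta$ and $4L_x\oplus\1$ have the same class $p$, so they are isomorphic, again by the assumption on $W$. The clutching map of $P(\zeta)$ is an $m$-th multiple in $\pi_3(F)$, hence zero, and the lemma follows.
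\end{proof}

\section{Construction of the base}

We fix $m$ as in Lemma~\ref{fht} and a positive integer $k$.

\begin{defi}
For $1\le r\le k$, let $A_r$ be obtained from a circle $C_r$ by attaching a disc along an $m$-fold covering, and let $\Delta_r$ be a second disc with boundary $C_r$. Let $\widehat K$ be the disjoint union of the polyhedra $A_r\cup\Delta_r$.
\end{defi}

Let $\mathbf e_1,\dots,\mathbf e_5$ be the standard basis of $\Z^5$.

\begin{lemm}\label{fan}
There is a projective real toric $5$-manifold $Y$ whose simplicial complex contains a triangulation of $\widehat K$ as a full subcomplex, with each $A_r$ and $\Delta_r$ a subcomplex. Moreover the vertices $i$ of $\widehat K$ have colors $\kappa(i)\in\{1,2,3\}$ such that
\begin{enumerate}
\item adjacent vertices have different colors, and color $3$ does not occur on any $C_r$;
\item $v_i\equiv\mathbf e_{\kappa(i)}\pmod 2$;
\item $D_i$ has trivial normal bundle in $Y$.
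\end{enumerate}
\end{lemm}

\begin{proof}
We first embed $\widehat K$ in the boundary of a polytope. The mapping torus of the rotation of a regular $2m$-gon through $2\pi/m$ is a solid torus, which we place in $S^3$. It contains the mapping torus of a star with $m$ arms, that is, the mapping cylinder of an $m$-fold covering of circles $J\to C$. Coning $J$ to one pole of $S^4$ and $C$ to the other embeds $A_r\cup\Delta_r$ piecewise linearly. Hence $\widehat K$ is a subpolyhedron of $\R^4\times\{1\}\subset\R^5$.

Choose an essential arrangement of linear hyperplanes such that the cones over the $A_r$ and $\Delta_r$ are unions of its faces. The fan of the arrangement is the face fan of a polytope, namely the polar of a zonotope. The barycentric subdivision of its boundary is the boundary complex of a simplicial polytope $\Pi$ and contains $\widehat K$ as a full subcomplex. Coloring the barycenter of a $j$-cell of $\widehat K$ by $j+1$ gives (1). Take the origin inside $\Pi$. Any lattice vectors $v_i$ whose directions are close enough to the vertices of $\Pi$ span a projective simplicial fan with the same complex.

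Let $t$ be the number of simplices of $\widehat K$ and $N$ the product of the primes $\le t$. We choose the $v_i$ for $i\in\widehat K$ one at a time, so that $v_i\equiv\mathbf e_{\kappa(i)}\pmod N$ and the vectors of each simplex of $\widehat K$ are independent modulo every prime. The congruence takes care of the primes $\le t$. Modulo each prime $\ell>t$, the next vector must avoid at most $t$ direct summands $V_j\subset\Z^5$ of rank $\le2$, spanned by earlier vectors.

Take $a\in\Z^5$ in the open cone of permitted directions and outside all $V_j$. The set $\mathcal P$ of primes $\ell>t$ modulo which $a$ lies in some $V_j$ is finite. By the Chinese remainder theorem there is $b\equiv\mathbf e_{\kappa(i)}\pmod N$ which avoids all $V_j$ modulo each $\ell\in\mathcal P$ and lies in none of the subspaces $\R a+\R V_j$. Put $v_i=b+sNa$. For $\ell\in\mathcal P$ we require $s\equiv0\pmod\ell$. Any other prime $\ell>t$ excludes at most $t$ residues of $s$. It excludes none when $a,b$ are independent in each $(\Z^5/V_j)\otimes\Z/\ell$, which is the case for almost all $\ell$. So there are arbitrarily large admissible $s$, and a large one gives a permitted direction.

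Now the cones of $\widehat K$ are smooth. Every fan can be made smooth by star subdivisions which keep all its smooth cones \cite[Theorem 11.1.9]{CLS}. This preserves projectivity and the fullness of $\widehat K$, and (2) holds.

Finally, for $c=1,2,3$ in turn, we subdivide every edge $\{i,j\}$ such that $i\in\widehat K$ has color $c$ and the $c$-th coordinate of $v_j$ is odd. Here $j\notin\widehat K$ by (1), (2) and fullness. The new vector $v_i+v_j$ has even $c$-th coordinate, so no new edge of this kind appears for $c$. None appears for an earlier color $c'$ either. Indeed, a vertex of color $c'$ adjacent to the new vertex was adjacent to both $i$ and $j$, so $v_i$ and $v_j$ have even $c'$-th coordinates. In the end, for each $i\in\widehat K$, the linear relation given by the $\kappa(i)$-th coordinate expresses $x_i$ as a sum of classes of divisors disjoint from $D_i$. Thus $x_i|_{D_i}=0$, which is (3).
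\end{proof}

Let $S$ consist of all vertices of $\widehat K$ except the vertices of color $3$ in the discs $\Delta_r$, and let $K$ be the full subcomplex on $S$. Its triangles are exactly those of the $A_r$. Lifting a generator of $H^1(A_r;\Z/m)$ and extending by zero, we obtain an integral $1$-cochain $\tilde q_r$ on $K$, supported in $A_r$, such that
\begin{equation}\label{q}
\delta\tilde q_r\equiv0\pmod m,\qquad \tilde q_r(C_r)\text{ is odd}.
\end{equation}
Let $Q_r$ be the set of edges on which $\tilde q_r$ is odd, and set
\[
q_r=\sum_{\{i,j\}\in Q_r}x_ix_j,\qquad w=\sum_{i\in S}x_i.
\]

Write $\R P^1=\R\cup\{\infty\}$ and consider the open subset
\[
W=\bigl\{(t_i)\in(\R P^1)^S\bigm| \{i\mid t_i=0\}\in K\bigr\},
\]
where the empty set counts as a simplex. By Lemma~\ref{fan}(3) there are smooth maps $\theta_i\colon Y\to\R P^1$, $i\in S$, having $0$ as a regular value with preimage $D_i$. Together they define $\theta\colon Y\to W$. The generator of $H^1$ of the $i$-th factor pulls back to $x_i$, so we use the symbols $x_i,q_r,w$ on $W$ as well. Let $\Z_w$ be the integers twisted by $w$, and $\beta_w$ the corresponding Bockstein homomorphism.

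\begin{lemm}\label{twisted}
The space $W$ is homotopy equivalent to a $3$-dimensional complex, and $\beta_w(q_r)\in H^3(W;\Z_w)$ is divisible by $m$. In $H^3(Y;\Z_w)$, the classes $\beta_w(q_1),\dots,\beta_w(q_k)$ are non-zero and distinct.
\end{lemm}

\begin{proof}
For $\sigma\in K$, the open set $\{t_i\ne0\text{ for }i\notin\sigma\}$ deformation retracts to the torus $T^\sigma=\{t_i=\infty\text{ for }i\notin\sigma\}$. These open sets cover $W$ and intersect in the same pattern as the tori, so $W\simeq\bigcup_{\sigma\in K}T^\sigma$. The twisted cellular cochain complex of each circle is $\Z\xrightarrow{2}\Z$. Therefore that of the union is the augmented simplicial cochain complex of $K$, shifted up by one degree, with differential $2\delta$. The cochain $\tilde q_r$ lifts $q_r$, so $\beta_w(q_r)=[\delta\tilde q_r]$. Every cochain of top degree is a cocycle, so this class is divisible by $m$ by \eqref{q}.

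For the last assertion we use the cubical decomposition of $Y$ dual to its invariant submanifolds (see \cite{DJ}, \cite[\S3]{CC}). Its vertex set is $(\Z/2)^5$. For each simplex $\sigma$, it has one cube of type $\sigma$ for each coset of the span of $\{v_i\bmod2\mid i\in\sigma\}$. The class $x_i$ is represented by the cocycle which is $1$ exactly on the edges of type $\{i\}$. For $i\ne j$, the class $x_ix_j$ is represented by the cocycle which is $1$ exactly on the squares of type $\{i,j\}$.

Fix $r$, and consider the subcomplex of cubes whose types lie in $A_r\cup\Delta_r$ and whose vertices lie in the span of $\mathbf e_1,\mathbf e_2,\mathbf e_3$. By Lemma~\ref{fan}(2) it folds onto $[0,1]^3$. A triangle $\sigma$ gives one cube $\square_\sigma$. An edge $\alpha$ gives two squares $\square^0_\alpha,\square^1_\alpha$, indexed by the coordinate of the missing color. Orient simplices and cubes by increasing colors, and extend this notation linearly to chains.

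On this subcomplex the cochain which is $1$ on all edges is a coboundary. Hence $w$ is represented there by the cocycle supported on the edges whose type is a vertex of color $3$ in $\Delta_r$. Taking the coefficient of each cube at its lowest vertex, the boundary with coefficients in $\Z_w$ is
\[
\partial\square_\sigma=\sum_{c=1}^3(-1)^{c-1}\bigl(\varepsilon_c\,\square^1_{\sigma_c}-\square^0_{\sigma_c}\bigr).
\]
Here $\sigma_c$ is the edge of $\sigma$ missing the color $c$, and $\varepsilon_c=-1$ if $\sigma\subset\Delta_r$ and $c=3$, while $\varepsilon_c=1$ otherwise. The fundamental chains satisfy $\partial A_r=mC_r$ and $\partial\Delta_r=C_r$, and every edge of $C_r$ misses the color $3$. Therefore
\[
\partial\square_{A_r}=m(\square^1_{C_r}-\square^0_{C_r}),\qquad
\partial\square_{\Delta_r}=-\square^1_{C_r}-\square^0_{C_r}.
\]
So $\square^0_{C_r}$ is a cycle whose class in $H_2(Y;\Z_w)$ is killed by $2m$, and every element of $H^2(Y;\Z_w)$ vanishes on it. On the other hand, by \eqref{q}, $q_r$ takes the value $1$ on it, and $q_s$ takes the value $0$ for $s\ne r$. Thus neither $q_r$ nor $q_r+q_s$ lifts to $H^2(Y;\Z_w)$.
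\end{proof}

We now use blow-ups to turn these classes into Bocksteins of cubes.

\begin{lemm}\label{base}
There are a projective real toric $6$-manifold $Y_1$ and classes $z_1,\dots,z_k\in H^1(Y_1)$ such that the $\beta(z_r^3)$ are non-zero, distinct and divisible by $2$, and each $P(4L_{z_r}\oplus\1)\to Y_1$ is fiber homotopy trivial.
\end{lemm}

\begin{proof}
Let $W_0$ and $Y_0$ be the circle bundles $P(L_w\oplus\1)$ over $W$ and $Y$. The section $H_0=P(\1)$ has normal bundle $L_w$. Let $u$ be its dual class. The Gysin map $H^3(W;\Z_w)\to H^4(W_0;\Z)$ of the section sends $\beta_w(q_r)$ to $\beta(uq_r)$. The same holds for $Y$, and these maps are split injective by integration along the fiber. By Lemma~\ref{twisted}, the classes $\beta(uq_r)$ are divisible by $m$ on $W_0$, and they are non-zero and distinct on $Y_0$. Also $W_0$ satisfies the assumption of Lemma~\ref{fht}.

For $i\in S$, let $H_i\subset W_0$ be the hypersurface $t_i=0$. These hypersurfaces and $H_0$ have normal crossings, and at most four of them pass through any point. For $\{i,j\}\in Q_1\cup\dots\cup Q_k$, put $Z_{ij}=H_0\cap H_i\cap H_j$. Its dual class is $[Z_{ij}]=ux_ix_j$. The link of an edge in $K$ is discrete, so the argument used for $W$ shows that $Z_{ij}$ is homotopy equivalent to a graph. We blow up the $Z_{ij}$ one after another, each time replacing the hypersurfaces and the remaining centers by their strict transforms.

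Consider one step. Assume inductively that each remaining center is homotopy equivalent to a graph and is the transverse intersection of its three hypersurfaces. Let $Z$ be the current center, $h_1,h_2,h_3$ the classes of its hypersurfaces, and $e$ the exceptional class. Since $H^2(Z)=0$, any classes $h,h'$ of degree one defined before this blow-up satisfy
\begin{equation}\label{eh}
ehh'=0,\qquad\text{and hence}\qquad \beta(e^2h)=\beta Sq^1(eh)=0.
\end{equation}
The strict transforms of the three hypersurfaces have no common point, so $(h_1+e)(h_2+e)(h_3+e)=0$. By \eqref{eh} this gives
\begin{equation}\label{cube}
\beta(e^3)=\beta[Z].
\end{equation}

Another center $Z'$ is unaffected if it misses $Z$. Otherwise it shares two hypersurfaces with $Z$, say $[Z']=h_1h_2h_4$, and $Z\cap Z'$ is a hypersurface in $Z'$. The strict transform of $Z'$ is then diffeomorphic to $Z'$ and is the transverse intersection of the three strict transforms. Its class is $(h_1+e)(h_2+e)h_4$. So the inductive assumption persists, and $\beta[Z']$ is unchanged by \eqref{eh}. The assumption of Lemma~\ref{fht} persists too. This follows from excision, because the exceptional hypersurface is an $\R P^2$ bundle over $Z$ and has no cohomology in degrees $\ge4$.

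Let $W_1$ be the final manifold, and let $z_r\in H^1(W_1)$ be the sum of the pullbacks of the exceptional classes belonging to $Q_r$. The map $z\mapsto\beta(z^3)$ is additive because $z^2z'+z{z'}^2=Sq^1(zz')$. So \eqref{cube} gives
\[
\beta(z_r^3)=\beta(uq_r)\quad\text{in }H^4(W_1;\Z).
\]
By Lemma~\ref{fht}, $P(4L_{z_r}\oplus\1)$ is fiber homotopy trivial over $W_1$.

Under the map $Y_0\to W_0$ induced by $\theta$, the hypersurfaces pull back to invariant divisors, and their local equations pull back to part of a coordinate system. The same sequence of blow-ups on $Y_0$ therefore gives a projective real toric manifold $Y_1$ with a map $Y_1\to W_1$ covering $Y_0\to W_0$. We pull the $z_r$ back to $Y_1$. It remains to see that $H^4(Y_0;\Z)\to H^4(Y_1;\Z)$ is injective. A blow-up in codimension $c$ changes $w_1$ by $(c-1)e$. For $c=3$ the blow-down map thus respects the orientation systems and has degree $\pm1$, and injectivity follows from Poincar\'e duality.
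\end{proof}

\section{Homotopical non-rigidity}

To distinguish the total spaces we must control the automorphisms of the cohomology ring of the base. We achieve this by further blow-ups which do not destroy classes of degree $4$.

\begin{defi}
A class $z$ of degree one is a \emph{zero divisor} if $zz'=0$ for some non-zero $z'$ of degree one. For a real toric manifold $X$, we denote by $X^\circ$ the complement of the union of the invariant curves.
\end{defi}

\begin{lemm}\label{rigid}
Let $X$ be a projective real toric manifold of dimension $d\ge6$. There is a composite $B\to X$ of invariant blow-ups which is a diffeomorphism over $X^\circ$ and has the following properties.
\begin{enumerate}
\item $H^1(B)$ is spanned by zero divisors.
\item For every graded ring automorphism $\varphi$ of $H^*(B)$ and every $z\in H^1(B)$, the classes $\varphi(z)$ and $z$ agree on $X^\circ$.
\end{enumerate}
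\end{lemm}

\begin{proof}
We call a family of invariant curves \emph{complete} if its members are pairwise disjoint and span $H_1$. We call an invariant curve \emph{good} if it lies in an invariant divisor whose class vanishes on it.

\emph{Step 1: a complete family.}
Blow up every fixed point of $X$. This separates the invariant curves of $X$. In each exceptional $\R P^{d-1}$, blow up two of its fixed points $o_1,o_2$. Select the strict transforms of the invariant curves of $X$ and of the lines $o_1o_2$. These are disjoint, and they meet the exceptional divisor over $o_j$ in only two of its $d$ fixed points. In that divisor select also an invariant line joining two other fixed points. Over each fixed point of $X$, the kernel of the blow-down map on $H_1$ is spanned by the classes $f_0,f_1,f_2$ of general lines in the three exceptional divisors. The three curves selected there have classes $f_0+f_1+f_2$, $f_1$ and $f_2$. So the selected family is complete.

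\emph{Step 2: a complete family of good curves.}
Let $C=D_1\cap\dots\cap D_{d-1}$ be an invariant curve, and put $n_i=\langle x_i,C\rangle\in\Z/2$. When $C$ is blown up, the exceptional divisor $P(\bigoplus_iL_{x_i}|_C)$ has $d-1$ disjoint invariant sections. The first lies in the exceptional divisor and in the strict transforms of $D_2,\dots,D_{d-1}$. The classes of these divisors take on it the values
\begin{equation}\label{section}
n_1,\quad n_1+n_2,\quad\dots,\quad n_1+n_{d-1}.
\end{equation}
Number the divisors so that $n_1=n_2$. Then the first section is good. Over a fixed point of $C$, the line joining the second and third sections misses the first section. It is also good, since it lies in the preimage of the invariant divisor transverse to $C$ at that point. We blow up each member of our family and replace it by these two curves. This gives a manifold $X_2$ with a complete family of good curves. Discarding some members, we may assume that the family is a basis of $H_1(X_2)$.

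\emph{Step 3: marking the basis.}
Assign distinct integers $N_C\ge3$ to the members $C$ of the family. Since $C$ is good, we can now number its divisors so that $n_1=0$. Blow up $C$. By \eqref{section}, the exceptional class vanishes on the first section, which is therefore good. Repeat this with that section, until $N_C$ blow-ups have been made over $C$. Doing so for every $C$ produces $B$.

Let $e_s\in H^1(B)$ be the pullbacks of the exceptional classes of Step 3. They vanish on $X^\circ$. Each $z\in H^1(B)$ is uniquely $x+\sum t_se_s$ with $x\in H^1(X_2)$. If $e_s$ lies over $C$, put $c_s(z)=\langle x,C\rangle$. Each $e_s$ vanishes on all later centers, so $e_se_{s'}=0$ for $s\ne s'$. Hence
\begin{equation}\label{mult}
ze_s=t_se_s^2+c_s(z)g_s,
\end{equation}
where $g_s$ is the pullback of the class dual to a fiber of the $s$-th exceptional divisor. By the formula for the cohomology of a blow-up, all the classes $e_s^2$ and $g_s$ are linearly independent.

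Consider the rank of multiplication by $z$ on $H^1(B)$. If $x\ne0$, then $c_s(z)=1$ for at least three $s$, and the rank is at least $3$ by \eqref{mult}. Suppose that $x=0$ and exactly $j\ge1$ of the $t_s$ are non-zero. Then the image contains $j$ of the classes $e_s^2$ and a non-zero sum of classes $g_s$, so the rank is at least $j+1$. For $j=1$ it is exactly $2$. Thus the $e_s$ are precisely the classes of rank $2$, and $\varphi$ permutes them.

By \eqref{mult}, the hyperplane $\ker c_s$ is spanned by $e_s$ and its annihilator. So $\varphi$ permutes these hyperplanes, preserving the number of indices $s$ which give each one. These numbers are the distinct integers $N_C$. Hence $c_s\circ\varphi=c_s$ for all $s$, which means that $\varphi(z)-z$ lies in the span of the $e_s$. This proves (2). Each $\ker c_s$ is spanned by zero divisors, and there are at least two different such hyperplanes. This proves (1).
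\end{proof}

\begin{theo}\label{mainA}
Let $n\ge10$ and $k\ge1$. There are a projective real toric manifold $B$ of dimension $n-4$ and line bundles $L_0=\1,L_1,\dots,L_k$ over $B$ such that the projective real toric $n$-manifolds
\[
M_r=P(4L_r\oplus\1)\qquad(0\le r\le k)
\]
are all homotopy equivalent to $M_0=B\times\R P^4$, and no two of them are homeomorphic.
\end{theo}

\begin{proof}
Take $Y_1$ and $z_1,\dots,z_k$ from Lemma~\ref{base}, and put $z_0=0$. Apply Lemma~\ref{rigid} to $X=Y_1\times\R P^{n-10}$ to obtain $B$, and let $L_r$ be the pullback of $L_{z_r}$. Each $M_r\to B$ is fiber homotopy trivial, so $M_r\simeq M_0$. Since $\beta(z_r^3)$ is divisible by $2$, we have $z_r^4=0$, and so
\[
H^*(M_r)=H^*(B)[y]/(y^5),\qquad y=w_1(\eta).
\]

Let $f\colon M_r\to M_s$ be a homeomorphism. No class $y+h$ with $h\in H^1(B)$ is a zero divisor. So by Lemma~\ref{rigid}(1), $H^1(B)$ is the span of the zero divisors in both rings, and $f^*$ restricts to an automorphism of $H^*(B)$. We have $f^*y=y+h$ for some $h\in H^1(B)$, and the coefficient of $y^4$ in $(y+h)^5=0$ shows that $h=0$.

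Restrict the topologically trivial bundle $f^*\tau M_s-\tau M_r$ to $X^\circ\subset B$, embedded in $M_r$ by the section $P(\1)$. There $\eta$ and $f^*\eta$ are trivial. By Lemma~\ref{rigid}(2), $f^*L$ and $L$ are isomorphic there for every line bundle $L$ pulled back from $B$. Since $\tau B$ is stably a sum of line bundles, \eqref{tangent} shows that the restriction is $4L_s-4L_r$. By Lemma~\ref{p},
\[
\beta(z_s^3)=\beta(z_r^3)\quad\text{in }H^4(X^\circ;\Z).
\]
By duality, $H^4(X,X^\circ;\Z)$ is a twisted homology group of the graph $X\setminus X^\circ$ in degree $\dim X-4\ge2$, so it is zero. The equality therefore holds on $X$, and hence on $Y_1$. Lemma~\ref{base} now gives $r=s$.
\end{proof}

\section{KO theoretical construction}

Milnor \cite{Mi} found the first stably non-trivial vector bundles which are topologically trivial. In this section we find such a bundle among the sums of line bundles over a generalized real Bott manifold.

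Let $\Gamma=\{\pm1\}^4$, with coordinate characters $\chi_1,\dots,\chi_4$, and let $g_0=(-1,-1,-1,-1)$. Let $\Omega$ be the set of the eight characters $\chi$ with $\chi(g_0)=-1$, and put
\[
V=\bigoplus_{\chi\in\Omega}\chi,\qquad \Lambda=\prod_{j=1}^4(1-\chi_j)\in RO(\Gamma).
\]
The character of $\Lambda$ is $16$ at $g_0$ and zero elsewhere. Modulo $2$, $\Lambda$ is the regular representation $(1+\chi_1)V$.

Each $g\ne1,g_0$ reverses exactly four of the eight coordinates of $V$. It follows that the sets of coordinates reversed by any two elements have even intersection. The corresponding products in the Clifford algebra commute and have square $1$, so $\Gamma\to SO(V)$ lifts to $\mathrm{Spin}(8)$. By the Thom isomorphism \cite{At}, $\widetilde{KO}_\Gamma(S^V)$ is a free $RO(\Gamma)$-module on one generator $U$. Its restriction to the origin is the difference of the two half-spin representations. On an element with rotation angles $\vartheta_1,\dots,\vartheta_4$, this difference has character $\pm\prod(e^{i\vartheta_j/2}-e^{-i\vartheta_j/2})$. So it equals $\pm\Lambda$ on $\Gamma$.

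We identify $S^\chi$ with $P(\chi\oplus\1)$, the point at infinity being $P(\1)$. Let $\eta_\chi$ be its tautological line bundle and put $\lambda_\chi=1-\eta_\chi\in\widetilde{KO}_\Gamma(S^\chi)$.

\begin{lemm}\label{adams}
In $\widetilde{KO}_\Gamma(S^V)$ we have
\[
\prod_{\chi\in\Omega}\lambda_\chi=\pm\Lambda U,\qquad
(\psi^3-1)\bigl((1+\chi_1)U\bigr)\equiv\Lambda U\pmod 2.
\]
\end{lemm}

\begin{proof}
Write $\prod\lambda_\chi=rU$. From $\eta_\chi\oplus\chi\eta_\chi\cong\chi\oplus\1$ we get $\chi\lambda_\chi=-\lambda_\chi$. So $\chi r=-r$ for all $\chi\in\Omega$, and the character of $r$ vanishes away from $g_0$. Restricting to the origin gives $\pm r\Lambda=\prod_{\chi\in\Omega}(1-\chi)$. Hence $r(g_0)=\pm2^8/16$ and $r=\pm\Lambda$.

Next, $\psi^3U=\rho U$, where Bott's class $\rho$ has character $\prod(1+2\cos\vartheta_j)$ (see \cite[\S5]{Ad}). This is $81$ at $1$, it is $1$ at $g_0$, and it is $9$ elsewhere. Comparing characters gives $\rho=9+5V+4\chi_1V$. Since $\psi^3\chi_1=\chi_1$, the second formula follows from $(1+\chi_1)(\rho-1)\equiv(1+\chi_1)V\equiv\Lambda\pmod2$.
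\end{proof}

We regard representations of $\Gamma$ as bundles over $B_0=(S^8)^4/\Gamma=(\R P^8)^4$. For the rest of the paper, we set
\[
\bar B=\Bigl((S^8)^4\times\prod_{\chi\in\Omega}S^\chi\Bigr)\Big/\Gamma,\qquad B=\bar B\times\R P^1.
\]
Thus $B$ is a generalized real Bott manifold of height $13$ and dimension $41$. Let $\eta_0$ be the tautological line bundle over the last factor and put $\lambda_0=1-\eta_0$, so that $2\lambda_0=0$.

\begin{lemm}\label{xi}
The element $\xi=\lambda_0\prod_{\chi\in\Omega}\lambda_\chi\in\widetilde{KO}(B)$ is non-zero and topologically trivial.
\end{lemm}

\begin{proof}
Collapsing the union of the nine hypersurfaces at infinity maps $B$ onto the Thom space $\mathcal T$ of $V\oplus\1$ over $B_0$. By Lemma~\ref{adams}, $\xi$ is the pullback of $\xi_0=\lambda_0\Lambda U\in\widetilde{KO}(\mathcal T)$. Each of the nine hypersurfaces is a retract of $B$, by a retraction preserving the others, so $\widetilde{KO}(\mathcal T)\to\widetilde{KO}(B)$ is injective. By the Thom isomorphism, to prove $\xi\ne0$ it suffices to show that $\lambda_0\Lambda\ne0$ over $B_0\times\R P^1$. We have $\lambda_0\Lambda=\sum_{a\in H^1(B_0)}(\eta_0L_a-L_a)$. With $u_0=w_1(\eta_0)$, its total Stiefel--Whitney class is
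\[
\prod_a\frac{1+a+u_0}{1+a}=1+u_0\sum_{j\ge0}\sum_aa^j.
\]
Put $x_j=w_1(\chi_j)$. The monomial $x_1^8x_2^4x_3^2x_4$ occurs in $a^{15}=a^8a^4a^2a$ exactly when $a=x_1+x_2+x_3+x_4$. So $w_{16}(\lambda_0\Lambda)\ne0$.

Now put $\zeta=\lambda_0(1+\chi_1)U\in\widetilde{KO}(\mathcal T)$. Since $\psi^3\lambda_0=\lambda_0$ and $2\lambda_0=0$, Lemma~\ref{adams} gives
\begin{equation}\label{psi}
\xi_0=(\psi^3-1)\zeta.
\end{equation}
The class $(1+\chi_1)U$ is defined on the Thom space of $V$ over $B\Gamma$, and it restricts on the zero section to $\pm(1+\chi_1)\Lambda=0$. Restriction to the zero section is injective on reduced mod $2$ cohomology, because $w_8(V)$ is a non-zero element of the polynomial ring $H^*(B\Gamma)$. So $(1+\chi_1)U$ has trivial Stiefel--Whitney classes. As it has rank zero, the same is true of its product with $\eta_0$, and hence of $\zeta$. Thus $\zeta\colon\mathcal T\to BSO$ is zero on reduced mod $2$ cohomology. For $i>0$, the group $H^{4i}(\mathcal T;\Z_{(2)})\cong H^{4i-9}(B_0;\Z_{(2)})$ is killed by $2$, so it injects into mod $2$ cohomology. Hence $\zeta$ is zero on $H^{4i}(\,\cdot\,;\Z_{(2)})$ as well.

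We use two known facts, for which see \cite[Chapters 4, 5 and 7]{MM}. First, by the solution of the Adams conjecture, $\psi^3-1\colon BSO\to BSO_{(2)}$ lifts to $(G/O)_{(2)}$. Second,
\[
(G/\Top)_{(2)}\simeq\prod_{i\ge1}K(\Z_{(2)},4i)\times K(\Z/2,4i-2).
\]
It follows that the composite
\[
\mathcal T\xrightarrow{\ \zeta\ }BSO\to(G/O)_{(2)}\to(G/\Top)_{(2)}
\]
is null-homotopic. By \eqref{psi}, the image of $\xi_0$ in $[\mathcal T,B\Top]$ vanishes after localization at $2$. Since $2\xi_0=0$, it vanishes.
\end{proof}

\section{Smooth non-rigidity of generalized real Bott manifolds}

To pass from bundles to manifolds we use the classical idea of reading the projectivized tangent bundle off the symmetric square (compare \cite{Cr}).

\begin{lemm}\label{square}
Let $N$ and $N'$ be two smooth structures on a closed connected topological manifold of dimension $\ge5$, and let $F$ be a vector bundle over it. Then $P(\tau N\oplus F)\times S^1$ and $P(\tau N'\oplus F)\times S^1$ are homeomorphic.
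\end{lemm}

\begin{proof}
An equivariant tubular neighborhood of the diagonal in $N\times N$ identifies the interchange of the factors with $-1$ on $\tau N$, and likewise for $N'$. Hence there is an open topological embedding $j\colon D\to\tau N'$ of a small open disc bundle $D\subset\tau N$ which commutes with $-1$ and is the identity on the zero section. The bundle projections of $\tau N$ and $\tau N'$ give two retractions of $D/\{\pm1\}$ onto the zero section. They are homotopic, so the two pullbacks of $F$ to $D/\{\pm1\}$ are isomorphic. Thus $j$ extends to an open embedding $D\times_NF\to\tau N'\oplus F$ commuting with $-1$.

Remove the zero section and divide by $\pm1$. The end corresponding to the zero section then has two collars, with cross-sections $P(\tau N\oplus F)$ and $P(\tau N'\oplus F)$. Nesting the collars alternately shows that the region between two such cross-sections is an invertible cobordism, hence an $h$-cobordism. Its product with $S^1$ has zero Whitehead torsion \cite{KwS}. The lemma follows from the topological $s$-cobordism theorem \cite[Essay III]{KS}.
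\end{proof}

The bundle $\tau B\oplus4\1\cong9(\chi_1\oplus\dots\oplus\chi_4)\oplus V\oplus\1$ is a sum of $45$ line bundles. We set
\[
R=\bigotimes_{\chi\in\Omega}(\1\oplus\eta_\chi),\qquad
E=\tau B\oplus4\1\oplus R,\qquad E'=\tau B\oplus4\1\oplus(\eta_0\otimes R).
\]
Both $E$ and $E'$ are sums of $301$ line bundles. Since $2\lambda_0=0$, we have
\begin{equation}\label{diff}
E-E'=\lambda_0R=\xi\quad\text{in }KO(B).
\end{equation}

\begin{theo}\label{mainB}
For every $h\ge15$, the generalized real Bott manifolds
\[
M=P(E)\times(\R P^1)^{h-14},\qquad M'=P(E')\times(\R P^1)^{h-14}
\]
of height $h$ are homeomorphic but not diffeomorphic.
\end{theo}

\begin{proof}
We shall show first that they are homeomorphic. On a closed topological manifold of dimension $\ge5$, every lift of the stable tangent microbundle to $BO$ comes from a smooth structure \cite[Essay IV, Theorem 10.1]{KS}. By Lemma~\ref{xi}, there is therefore a smooth structure $B'$ on $B$ with $\tau B'=\tau B-\xi$ in $KO(B)$. By \eqref{diff}, $E'$ and $\tau B'\oplus4\1\oplus R$ are stably isomorphic. They are isomorphic because their rank exceeds $\dim B$. Now apply Lemma~\ref{square} with $F=4\1\oplus R$.

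Suppose that $f\colon M'\to M$ is a diffeomorphism. Put $u_\chi=w_1(\eta_\chi)$ and $a_\chi=w_1(\chi)$. In both cohomology rings, the relations of degree $2$ are spanned by the $u_\chi(u_\chi+a_\chi)$ and by the squares of the classes of the direct factors $\R P^1$ of $B$ and of $(\R P^1)^{h-14}$. If $a,a'$ are independent classes of degree one with $aa'=0$, then in the exterior algebra on $H^1$ we get
\[
a\wedge a'=\sum_{\chi\in I}u_\chi\wedge a_\chi
\]
for some $I\subset\Omega$. The left side has rank $2$, and the rank of the right side is twice the dimension of the span of $\{a_\chi\mid\chi\in I\}$. The $a_\chi$ are distinct and non-zero, so $I$ has a single element $\chi$, and $a,a'$ span the same plane as $u_\chi,a_\chi$. Conversely, each of these planes arises in this way. They span $H^1(\bar B)$, so $f^*$ preserves $H^1(\bar B)$.

Let $y$ be the class of the tautological line bundle of $P(E)$ or $P(E')$. The rank $301$ is odd and $w_1(E)=w_1(E')=w_1(B)$. So \eqref{tangent} shows that $y$ is the first Stiefel--Whitney class of $M$ and of $M'$, and hence $f^*y=y$.

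By \eqref{tangent}, $\tau M$ is stably a sum of line bundles with classes in $H^1(\bar B)\oplus\langle y\rangle$. The same is therefore true of $\tau M'\cong f^*\tau M$. Embed $B$ in $M'$ by means of a trivial summand of $E'$. Then $y$ restricts to zero and $\tau M'$ restricts stably to $\tau B+E'$. So $\tau B+E'$ is pulled back from $KO(\bar B)$. The class $\tau B+E$ is also such a pullback, and hence so is $\xi$ by \eqref{diff}. But $\xi$ vanishes on $\bar B\times\{\text{point}\}$, so $\xi=0$. This contradicts Lemma~\ref{xi}.
\end{proof}

Theorems~\ref{mainA} and~\ref{mainB} do not determine the least dimension or the least height at which homotopical rigidity fails. By \cite{Ma}, the least height lies between $3$ and $15$. They also leave open whether homotopy equivalent generalized real Bott manifolds are always homeomorphic.

\end{document}
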